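\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Rk}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\abs}{\mathrm{abs}}

\begin{document}

\title[Compact $p$-adic groups made discrete]{Compact $p$-adic groups made discrete\\ and continuous homotopy fixed points}
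\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an open subgroup of $GL_n(\Z_p)$ or of the extended Morava stabilizer group of height $n$, and suppose that $p>n+1$. We show that the continuous cohomology of $G$, in all degrees and with arbitrary discrete $p$-primary coefficients, is a natural direct summand of the cohomology of the abstract group underlying $G$. This is a $p$-adic counterpart of Milnor's splitting theorem for Lie groups made discrete. The splitting already occurs on a subgroup $\Gamma$ that is the fundamental group of a closed aspherical manifold. If also $2p>n^2$, then the continuous homotopy fixed points $X^{hG}$ of every $p$-primary discrete $G$-spectrum are a natural retract of the ordinary homotopy fixed points $X^{h\Gamma}$. In particular, at every height and every large prime, regular or not, the $K(n)$-local sphere is a wedge summand of $E_n^{h\Gamma}$. The proof applies a tensor power trick to the volumes of a sequence of arithmetic manifolds.
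\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a profinite group $G$, and write $\mathrm{Spt}_G$ for the model category of discrete $G$-spectra of \cite{cts}. An object $X$ of $\mathrm{Spt}_G$ has two kinds of homotopy fixed points. The continuous kind, $X^{hG}$, is obtained by deriving the fixed point functor on $\mathrm{Spt}_G$. The ordinary kind, $X^{h\Gamma}=\holim_\Gamma X$, makes sense for any subgroup $\Gamma$ of $G$, stripped of its topology. The largest choice of $\Gamma$ is the underlying abstract group $G^{\abs}$, and there are comparison maps
\begin{equation}\label{compare}
X^{hG}\longrightarrow X^{hG^{\abs}}\longrightarrow X^{h\Gamma}.
\end{equation}
For the Eilenberg--Mac Lane spectrum of a discrete $G$-module $N$, these become
\begin{equation}\label{comparecoh}
H^*_c(G;N)\longrightarrow H^*(G^{\abs};N)\longrightarrow H^*(\Gamma;N).
\end{equation}

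Ordinary homotopy fixed points commute with homotopy limits of spectra and can always be iterated. The continuous ones are harder to handle, and Davis \cite{delta} introduced delta-discrete $G$-spectra in order to iterate them. For finite $G$ all of these notions agree \cite[Theorem 4.1]{delta}. For infinite $G$, one would like to know whether anything is lost in (\ref{compare}).

The main example is the extended Morava stabilizer group $\mathbb{G}_n$, acting on the Lubin--Tate spectrum $E_n$, for which $E_n^{h\mathbb{G}_n}\simeq L_{K(n)}S^0$ by \cite{DH, cts, joint}. At height one and odd $p$, continuity can be dispensed with, since $L_{K(1)}S^0$ is the ordinary homotopy fixed point spectrum of an infinite cyclic group of Adams operations. Beyond this, the following is known.
\begin{itemize}
\item The first map in (\ref{comparecoh}) is an isomorphism, for finite $N$, when $G$ is a pro-$p$ group that is poly-$\Z_p$ by finite. This is due to Mislin, who asked for which pro-$p$ groups the map is an isomorphism (see \cite{FKRS}).
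\item For a finitely generated pro-$p$ group and $N=\F_p$, this map is bijective in degree one and injective in degree two, but it need not be bijective in degree two \cite{FKRS}. Sury \cite{sury} proved bijectivity in degree two for $p$-adic analytic groups that are soluble or of Chevalley type.
\item For $GL_n(\Z_p)$ and $N=\F_p$, it is bijective in the range of homological stability, by the continuity of $K$-theory \cite{panin}.
\item For a real Lie group with finitely many components, Milnor \cite{milnor} proved that the analogous map is split injective with finite coefficients, and he conjectured that it is an isomorphism.
\item Behrens and Lawson \cite{BL} and Naumann \cite{naumann} constructed arithmetic subgroups that are dense in (open subgroups of) Morava stabilizer groups. At height two, Behrens \cite{behrens} used one of them to describe a spectrum $Q(\ell)$ that is meant to account for half of the $K(2)$-local sphere.
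\end{itemize}

Milnor's proof transfers to the normalizer of a maximal torus, and nothing of this kind can work $p$-adically. If $G$ is a semisimple compact $p$-adic analytic group without $p$-torsion, then its top cohomology class vanishes on every soluble subgroup, for reasons of dimension. Hence, to see that this class survives in $G^{\abs}$, one needs a cycle of degree $\dim G$ that does not come from a soluble subgroup. In this paper we produce such cycles for the inner forms of $SL_n$.

From now on, we assume that
\[ n\geq 2,\qquad p>n+1,\qquad d=n^2-1.\]
Let $A$ be a central simple $\Q_p$-algebra of dimension $n^2$, let $\OO$ be a maximal order in $A$, and let $G_1\subset\OO^\times$ be the kernel of the reduced norm. Since $[\Q_p(\mu_p):\Q_p]>n$, the group $G_1$ has no $p$-torsion. By theorems of Lazard and Serre \cite{lazard, serre} (see also \cite{SW}), $G_1$ is therefore a Poincar\'e duality group of dimension $d$ at $p$. It is orientable, because its adjoint representation has determinant one. We fix a generator
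\[\theta\in H^d_c(G_1;\Z_p)=\lim_t H^d_c(G_1;\Z/p^t)\cong\Z_p.\]

\begin{Def}
A profinite group is a {\em unit group of degree $n$} if it has an open subgroup, of index prime to $p$, that is isomorphic to an open subgroup of $G_1$ or of $G_1\times\Z_p$, for some $A$. A module is {\em $p$-primary} if each of its elements is killed by a power of $p$, and a spectrum is {\em $p$-primary} if its homotopy groups are.
\end{Def}

Because $p\nmid n$, the subgroup $G_1\times(1+p\Z_p)$ has index $p-1$ in $\OO^\times$. Thus, all compact open subgroups of $GL_n(\Q_p)$, of $SL_n(\Q_p)$, and of $A^\times$ are unit groups of degree $n$. So are all open subgroups of $\mathbb{G}_n=\OO^\times\rtimes\Gal(\F_{p^n}/\F_p)$, where $A$ has invariant $1/n$.

We prove the following statements:
\begin{itemize}
\item[(a)] $G_1$ contains a dense arithmetic subgroup that carries an integral $d$-cycle on which $\theta$ is a $p$-adic unit;
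\item[(b)] every unit group $G$ of degree $n$ has a subgroup $\Gamma$, with $B\Gamma$ a closed manifold, such that $H^*_c(G;N)$ is a natural direct summand of $H^*(\Gamma;N)$, and hence of $H^*(G^{\abs};N)$, for every $p$-primary discrete $G$-module $N$;
\item[(c)] if $2p>n^2$, then $X^{hG}$ is a natural retract of $X^{h\Gamma}$, and hence of $X^{hG^{\abs}}$, for every $p$-primary discrete $G$-spectrum $X$; and
\item[(d)] if $2p>n^2$ and $G=\mathbb{G}_n$, then, for every spectrum $Z$, the map
\[L_{K(n)}Z\longrightarrow\bigl(L_{K(n)}(E_n\wedge Z)\bigr)^{h\Gamma}\]
has a natural retraction.
\end{itemize}
Here (a) is Theorem \ref{cycle}, (b) and (c) make up Theorem \ref{main}, and (d) is Theorem \ref{chromatic}. These results give the injectivity half of Mislin's question for the groups under consideration. We do not prove surjectivity, which is the $p$-adic form of Milnor's conjecture, and our method does not reach the primes $p\leq n+1$.

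Duality and obstruction theory reduce everything to (a), so we explain the idea behind (a). Let $F$ be a totally imaginary field of degree $2m$ in which $p$ splits completely. A suitable division algebra over $F$ gives a closed manifold $M$ of dimension $md$, together with $m$ homomorphisms $\pi_1M\to G_1$. The obvious plan is to take $m=1$ and use the fundamental class of $M$. However, its degree involves $p$-adic regulators and the orders of the groups $H^2(\OO_F[1/p];\Z_p(s))$, for $2\leq s\leq n$, and these need not be units. For instance, if $s$ is even and $p$ divides the numerator of the Bernoulli number $B_s$, then this $H^2$ is nonzero for every imaginary quadratic $F$.

We let $m$ tend to infinity instead. If (a) were false, then each of the $m$ pullbacks of $\theta$ would be divisible by $p$ modulo torsion, and a product of nearly all of them would be divisible by nearly $p^m$. On the other hand, we construct abelian fields $F$ for which a multiple of such a product takes a value on $[M]$ whose $p$-adic valuation is $O(\log m)$.

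Several of the ingredients have a history. The volume computation is Borel's \cite{borel}, with the $p$-part of each constant recorded, and it is turned into Galois cohomology by the theorem of Huber and Kings \cite{HK}. The idea that $p$-adic regulators govern the map from an arithmetic group to its $p$-adic closure is taken from Calegari \cite{calegari}, who works in the stable range; see \cite{liu} for a related use of $p$-adic regulators of hyperbolic $3$-manifolds. Our choice of auxiliary primes adapts the search for core vertices in the work of Mazur and Rubin \cite{MR}.

\section{Abelian fields that split at $p$\\ and have small Selmer groups}\label{fields}

Fix an imaginary quadratic field $F_0$ in which $p$ splits, and a place $\mathfrak p$ of $F_0$ above $p$. Let $\varepsilon$ be the quadratic character of $F_0$ and let $\omega$ be the mod $p$ cyclotomic character of $G_\Q=\Gal(\overline{\Q}/\Q)$. We consider the set
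\[\mathcal V=\{\omega^s\varepsilon^a \mid 2\leq s\leq p-2,\ a=0,1\}\]
of $2(p-3)$ one-dimensional representations over $\F_p$. A member $V$ of $\mathcal V$ is {\em odd} or {\em even} according to the sign of complex conjugation. The dual $V^*=\Hom(V,\mu_p)$ is again in $\mathcal V$ and has the opposite parity.

Both $V$ and $V^*$ are ramified at $p$, so local duality and the local Euler characteristic formula give
\begin{equation}\label{localatp}
H^0(\Q_p;V)=H^2(\Q_p;V)=0,\qquad \dim H^1(\Q_p;V)=1.
\end{equation}
For the same reasons, $H^*(\Q_\ell;V)=0$ if $V$ is ramified at $\ell\neq p$. Our general reference for Galois cohomology is \cite{NSW}.

\begin{Def}
Let $k\geq1$, let $\psi\colon G_\Q\to\Z/p^k$ be a continuous character, let $\bar\psi$ be its reduction modulo $p$, and let $Q$ be the set of primes at which $\psi$ ramifies. Then $\psi$ is {\em admissible} if it vanishes on the decomposition groups at $p$, the set $Q$ is nonempty, and every $\ell\in Q$ splits completely in $F_0(\mu_{p^k})$ and is ramified for $\bar\psi$.
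\end{Def}

Let $\psi$ be admissible. For $\ell\in Q$, both $V$ and $\mu_p$ are trivial over $\Q_\ell$. Hence $H^1(\Q_\ell;V)=H^1(\Q_\ell;\F_p)\otimes V$ is a plane, and the cup product on $H^1(\Q_\ell;\F_p)$ is alternating and nondegenerate. Let $S$ consist of $Q$, the infinite place, and the primes at which $V$ ramifies. We write $H^*_S$ for the cohomology of the Galois group of the maximal extension of $\Q$ that is unramified outside $S$.

\begin{Def}
The group $\Sel_\psi(V)$ consists of the classes in $H^1_S(V)$ whose localization at each $\ell\in Q$ lies on the line $\bar\psi\otimes V$ and, in case $V$ is odd, whose localization at $p$ is zero.
\end{Def}

\begin{Lem}\label{balanced}
If $\psi$ is admissible, then $\dim\Sel_\psi(V)=\dim\Sel_\psi(V^*)$.
\end{Lem}

\begin{proof}
At every place $v$, the local condition $L_v$ for $V$ is the annihilator of the one for $V^*$. Neither module has global invariants. By the formula of Greenberg and Wiles \cite[Theorem 8.7.9]{NSW}, the difference of the two dimensions is therefore
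\[\sum_v\bigl(\dim L_v-\dim H^0(\Q_v;V)\bigr).\]
Finite places other than $p$ contribute $0$. The places $p$ and $\infty$ both contribute $0$ when $V$ is odd, and they contribute $1$ and $-1$ when $V$ is even.
\end{proof}

\begin{Lem}\label{kill}
There is an integer $r$ such that, for every $k\geq1$, some admissible $\psi\colon G_\Q\to\Z/p^k$ has $|Q|\leq r$ and $\Sel_\psi(V)=0$ for all $V\in\mathcal V$.
\end{Lem}

\begin{proof}
Put $B=F_0(\mu_{p^k})$. For each prime $\ell\equiv1\bmod p^k$, choose a surjective character $\chi_\ell\colon G_\Q\to\Z/p^k$ of conductor $\ell$. If $\ell$ splits completely in $B(p^{1/p^k})$, then $p$ is a $p^k$th power modulo $\ell$, so $\chi_\ell$ is admissible. We start with one such character. In each of its Selmer groups, the classes that are unramified at $\ell$ have codimension at most one and lie in a finite group that does not depend on $k$ or $\ell$. Thus, these Selmer groups have dimension bounded independently of $k$.

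It now suffices to show that any admissible $\psi$ can be changed, by adding one prime to $Q$, so that all nonzero Selmer groups become smaller and the others stay zero.

For every $V$ with $\Sel_\psi(V)\neq0$, choose a nonzero class $c_V$ in this group. Let $L=B(p^{1/p^k},\,q^{1/p}:q\in Q)$, and consider the $G_\Q$-equivariant homomorphism
\[G_B\longrightarrow\Gal(L/B)\times\F_p\times\prod_V V\]
given by restriction, by $\bar\psi$, and by the classes $c_V$. Each component is onto: for $\bar\psi$ this holds because $B$ is unramified at $Q$, and for $c_V$ because $H^1(\Gal(B/\Q);V)=0$. The prime-to-$p$ part of $\Gal(B/\Q)$ acts on the factors through the pairwise distinct characters $\omega$, $1$, and $V$. Hence the whole map is onto.

By Chebotarev's theorem, there is a prime $\ell\notin Q$ that splits completely in $L$ and at which $\bar\psi$ and all the $c_V$ have nonzero (unramified) localizations. For $1\leq a\leq p-1$, put
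\[\psi_a=\psi+a\chi_\ell.\]
Every $q\in Q$ is a $p$th power modulo $\ell$, so $\bar\psi_a$ and $\bar\psi$ have the same localization at $q$. It follows that $\psi_a$ is admissible and that its local conditions differ from those of $\psi$ only at $\ell$. There, the $p-1$ lines $\bar\psi_a\otimes V$ are distinct from one another and from the unramified line.

Let $R(V)$ be the Selmer group obtained by imposing no condition at $\ell$. Suppose first that $\Sel_\psi(V)\neq0$. By Lemma \ref{balanced}, the class $c_{V^*}$ has also been chosen. Global reciprocity shows that the localization at $\ell$ of any element of $R(V)$ is orthogonal to that of $c_{V^*}$, and hence is unramified. Therefore $\Sel_{\psi_a}(V)$ is the kernel of localization at $\ell$ on $\Sel_\psi(V)$, which does not contain $c_V$.

Suppose next that $\Sel_\psi(V)=0$. Then $R(V)$ embeds in $H^1(\Q_\ell;V)$ and meets the unramified line trivially. Thus $\dim R(V)\leq1$, and $\Sel_{\psi_a}(V)\neq0$ for at most one value of $a$. By Lemma \ref{balanced}, only the $p-3$ odd representations need to be considered. At most $p-3$ of the $p-1$ values of $a$ are excluded, and any remaining value will do.
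\end{proof}

For a number field $F$ and $2\leq s\leq n$, we abbreviate
\[H^i_s(F)=H^i_{\text{\'et}}(\OO_F[1/p];\Z_p(s)).\]
The group $H^2_s(F)$ is finite. For a finite set $Q$ of primes other than $p$, there is an exact sequence of finite groups \cite{soule}
\begin{equation}\label{residue}
0\to H^2_s(F)\to H^2(\OO_F[1/pQ];\Z_p(s))\to\bigoplus_{v\mid Q}H^1(k(v);\Z_p(s-1)),
\end{equation}
and the residue maps in it commute with corestriction.

\begin{Thm}\label{smallfields}
There is a constant $C$ with the following property. For every $k\geq1$, there is an abelian number field $F\supset F_0$ of degree $2m$, where $m=p^k$, such that, for $2\leq s\leq n$:
\begin{enumerate}
\item[(i)] $p$ splits completely in $F$, and each prime that ramifies in $F$ but not in $F_0$ is congruent to $1$ modulo $p^k$;
\item[(ii)] if $\Sigma$ is the set of the $m$ places of $F$ above $\mathfrak p$, then the kernel of
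\[H^1_s(F)/p\longrightarrow\bigoplus_{\q\in\Sigma}H^1(F_\q;\F_p(s))\]
has dimension at most $C$; and
\item[(iii)] $\ord_p|H^2_s(F)|\leq Ck$.
\end{enumerate}
\end{Thm}

\begin{proof}
Take $\psi$ as in Lemma \ref{kill}, and let $F$ be the compositum of $F_0$ with the cyclic field cut out by $\psi$. Then (i) holds. Let $\gamma$ generate $\Delta=\Gal(F/F_0)\cong\Z/p^k$, and put $\xi=\gamma-1$ and $\Lambda=\F_p[\Delta]=\F_p[\xi]/(\xi^m)$.

Fix $V\in\mathcal V$. For a finite $\Lambda$-module $N$, let $\mathcal H^i(N)$ be the cohomology of $R\Gamma_S(V\otimes N)$ if $V$ is even, and of the homotopy fiber of
\[R\Gamma_S(V\otimes N)\longrightarrow R\Gamma(\Q_p;V\otimes N)\]
if $V$ is odd. By (\ref{localatp}), and because the global Galois group has $p$-cohomological dimension at most two, these groups vanish unless $i=1$ or $2$. For the same reasons, $\mathcal H^1(N)$ is a subgroup of $H^1_S(V\otimes N)$, and $\mathcal H^2(N)$ surjects onto $H^2_S(V\otimes N)$. The global Euler characteristic is $0$ for even $V$. For odd $V$, the global and local Euler characteristics both equal $-\dim N$. In either case,
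\begin{equation}\label{euler}
\dim\mathcal H^1(N)=\dim\mathcal H^2(N).
\end{equation}

Let $\partial\colon\mathcal H^1(\F_p)\to\mathcal H^2(\F_p)$ be the connecting map of the extension
\[0\to\F_p\to\Lambda/\xi^2\to\F_p\to0.\]
If $\partial c=0$, then $\bar\psi\cup c=0$ in $H^2_S(V)$. Localizing at the primes of $Q$ shows that $c\in\Sel_\psi(V)=0$. So $\partial$ is injective, and it is bijective by (\ref{euler}). Hence $\mathcal H^2(\Lambda/\xi^2)\to\mathcal H^2(\F_p)$ is an isomorphism.

Since $\mathcal H^2$ is right exact, the module $Y=\mathcal H^2(\Lambda)$ satisfies $\xi Y=\xi^2Y$, so that $\xi Y=0$. Also, $\mathcal H^1(\F_p)$ embeds in $\bigoplus_{\ell\in Q}H^1(\Q_\ell;V)/(\bar\psi\otimes V)$, because $\Sel_\psi(V)=0$. With (\ref{euler}), we obtain
\begin{equation}\label{bounded}
\xi\,\mathcal H^2(\Lambda)=0,\qquad\dim\mathcal H^1(\Lambda)=\dim\mathcal H^2(\Lambda)=\dim\mathcal H^1(\F_p)\leq r.
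\end{equation}

Shapiro's lemma gives
\[H^i(\OO_F[1/pQ];\F_p(s))\cong H^i_S(\omega^s\otimes\Lambda)\oplus H^i_S(\omega^s\varepsilon\otimes\Lambda).\]
(In the second summand, $S$ contains the primes that ramify in $F_0$. This makes no difference, since inertia has no cohomology with these coefficients at such a prime.) Take $i=1$. The left side contains $H^1_s(F)/p$. On the right, the even summand has dimension at most $r$, and the kernel of localization at $\Sigma$ on the odd summand is its group $\mathcal H^1(\Lambda)$. Thus (ii) holds, with the bound $2r$.

For (iii), let $H=H^2(\OO_F[1/pQ];\Z_p(s))$, so that $H/p=H^2(\OO_F[1/pQ];\F_p(s))$. By (\ref{bounded}), the finite group $H$ has at most $2r$ generators, and $\xi H\subset pH$. The norm element of $\Z_p[\Delta]$ is
\[\nu=p^k+\sum_{i=2}^{m}\binom{p^k}{i}\xi^{i-1}.\]
Here $\ord_p\binom{p^k}{i}=k-\ord_p i$, and $i-1-\ord_p i\geq1$ for $i\geq2$. Thus $(\nu-p^k)H\subset p^{k+1}H$, and Nakayama's lemma gives $\nu H=p^kH$.

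Choose $b$, independently of $k$, so that $p^b$ kills $H^2_s(F_0)$. The operator $\nu$ is corestriction to $F_0$ followed by restriction, so (\ref{residue}) shows that $p^b\nu$ kills the subgroup $H^2_s(F)$ of $H$. Therefore
\[|H^2_s(F)|\leq|\ker(p^b\nu)|=|H/p^{b+k}H|\leq p^{2r(b+k)}.\qedhere\]
\end{proof}

\section{The fundamental class of an arithmetic manifold\\ and algebraic $K$-theory}\label{volumes}

Fix a prime $\ell_0>3$ that is different from $p$ and unramified in $F_0$. Let $k$ satisfy $p^k>\ell_0$, and take $F$, $m$, and $\Sigma$ as in Theorem \ref{smallfields}. Then $\ell_0$ is unramified in $F$. Choose places $v_0$, $v_2$, and $v_3$ of $F$ above $\ell_0$, $2$, and $3$, respectively.

Let $D$ be the central simple $F$-algebra of dimension $n^2$ with the following local invariants: that of $A$ at each place in $\Sigma$, the negative of that of $A$ at the other $m$ places above $p$, $1/n$ at $v_2$, $-1/n$ at $v_3$, and $0$ elsewhere. The invariant at $v_2$ forces $D$ to be a division algebra. Choose a maximal order $\OO_D$, and put
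\[\Gamma_1=\{x\in\OO_D\mid \mathrm{Nrd}(x)=1,\ x\equiv1\bmod v_0\}.\]

This is a cocompact lattice in $SL_n(\C)^m$. It is torsion-free, since $v_0$ is unramified and of odd residue characteristic. Thus, with $\mathcal X=SL_n(\C)/SU(n)$, the quotient
\[M=\Gamma_1\backslash\mathcal X^m\]
is a closed orientable manifold of dimension $md$ and a model for $B\Gamma_1$. For each $\q\in\Sigma$, identify the completion of $\OO_D$ at $\q$ with $\OO$. This gives an embedding
\[\iota_\q\colon\Gamma_1\longrightarrow G_1,\]
whose image is dense by strong approximation \cite[Theorem 7.12]{PR}.

For nonzero real numbers, $x\sim y$ will mean that $x/y$ is a rational number and a unit at $p$. Since $p>n+1$, we have $2\sim1$ and $j!\sim1$ for $j\leq n$. Let $\mathcal L=\mathfrak{su}(n)\cap\mathfrak{sl}_n(\Z[i])$. We give $SU(n)$ and $\mathcal X$ the invariant measures for which the lattices $\mathcal L$ and $i\mathcal L$, in the tangent spaces at the base points, have covolume one. The fibrations $SU(s-1)\to SU(s)\to S^{2s-1}$ show that
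\begin{equation}\label{volsu}
w:=\vol(SU(n))=\prod_{s=2}^n\frac{2\pi^s}{(s-1)!}\sim\prod_{s=2}^n\pi^s.
\end{equation}

\begin{Lem}\label{volume}
Let $\mathfrak d$ be the absolute value of the discriminant of $F$. Then
\[w^m\vol(M)\sim\eta\prod_{s=2}^n\mathfrak d^{\,s-1/2}\,\zeta_F(s),\]
where $\eta$ is a positive integer with $\ord_p\eta=O(k)$.
\end{Lem}

\begin{proof}
Let $dx$ be the $F$-rational volume form on $D$ that becomes $\pm\bigwedge dx_{ij}$ over a splitting field. Dividing $dx/\mathrm{Nrd}(x)^n$ by $dt/t$ along the reduced norm gives a gauge form on $SL_1(D)$.

Let $v$ be a finite place with residue field of order $q$, let $e$ be the index of $D_v$, and write $n=ef$. The discriminant of a maximal order in $D_v$ has valuation $n(n-f)$, the quotient of this order by its radical is $M_f(\F_{q^e})$, and its units map onto $\OO_{F_v}^\times$ under the reduced norm (see \cite{reiner}). Hence its elements of norm one have volume
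\[q^{-n(n-f)/2}\,(1-q^{-1})^{-1}\prod_{j=1}^f(1-q^{-ej})=\eta_v^{-1}\prod_{s=2}^n(1-q^{-s}),\]
where
\[\eta_v=\prod_{1\leq i\leq n,\ e\,\nmid\, i}(q^i-1).\]
Put $\eta=|SL_n(k(v_0))|\prod_v\eta_v$. The Tamagawa number of $SL_1(D)$ is one \cite[Theorem 3.3.1]{weil}. By strong approximation, the covolume of $\Gamma_1$ in $SL_n(\C)^m$, for the measure given by the gauge form, is therefore $\eta\,\mathfrak d^{\,d/2}\prod_{s=2}^n\zeta_F(s)$.

The index of $\mathcal L\oplus i\mathcal L$ in $\mathfrak{sl}_n(\Z[i])$ is a power of $2$, so this covolume equals $w^m\vol(M)$ up to a power of $2$. Since $d/2=\sum_{s=2}^n(s-\frac12)$, the formula follows.

The factors $\eta_v$ with $v\mid p$ are prime to $p$. Thus $\ord_p\eta$ comes from a bounded number of factors $\ell^{\,it}-1$, where $\ell\in\{2,3,\ell_0\}$, $i\leq n$, and the residue degree $t$ divides $2p^k$. Each of these has valuation at most $k+\ord_p(\ell^{\,2i(p-1)}-1)$.
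\end{proof}

Now we attach cohomology classes of $M$ to functionals on $K$-groups. The action of $\Gamma_1$ on the projective $\OO_F$-module $\OO_D$, by left multiplication, gives a map of spectra $\Sigma^\infty M_+\to K(\OO_F)$. For a connective spectrum, the $p$-local Hurewicz map is bijective in degrees below $2p-3$, and $2n-1<2p-3$. So, for $2\leq s\leq n$, we get a homomorphism
\[\kappa\colon H_{2s-1}(M;\Z)\longrightarrow H_{2s-1}(K(\OO_F);\Z_{(p)})\cong K_{2s-1}(\OO_F)\otimes\Z_{(p)}.\]

\begin{Def}
For $R=\Z_{(p)}$, $\Z_p$, or $\R$, let $\bar H^*(M;R)=\Hom(H_*(M;\Z),R)$. This is the quotient of the ring $H^*(M;R)$ by its torsion. Given a homomorphism $\phi\colon K_{2s-1}(\OO_F)\to R$, set
\[[\phi]=\phi\circ\kappa\in\bar H^{2s-1}(M;R).\]
\end{Def}

We use three known facts.
\begin{itemize}
\item[(K1)] The group $K_{2s-1}(\OO_F)=K_{2s-1}(F)$ is finitely generated of rank $m$, and $K_{2s-1}(\OO_F)\otimes\Z_p\cong H^1_s(F)$. Under localization, this isomorphism is compatible with a map $K_{2s-1}(\Z_p)\to H^1(\Q_p;\Z_p(s))$. These results are due to Quillen, Borel, Soul\'e, Rost, and Voevodsky; see \cite[Chapter VI, \S\S7--8]{weibel}.
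\item[(K2)] Let $e_s$ be the bi-invariant form on $SU(n)$ that represents the suspension of the Chern class $c_s$, so that $e_2\wedge\cdots\wedge e_n$ has integral $\pm1$. The Borel class $b_s\in H^{2s-1}(GL(\C)^{\abs};\R)$ is primitive. On $SL_n(\C)$ it is given by an invariant form $\beta_s$ on $\mathcal X$. Under $i\,\mathfrak{su}(n)\cong\mathfrak{su}(n)$, this form corresponds to $2\pi e_s/(s-1)!$, up to a sign and a power of $2$. The resulting map $K_{2s-1}(\C)\to\R$ is, up to a sign and a power of $2$, the Beilinson regulator divided by $(2\pi i)^{s-1}$. See \cite[Chapter 9 and Theorem 10.9]{burgos}.
\item[(K3)] Let $R_s$ be the covolume of $K_{2s-1}(F)$ under the Beilinson regulator, and let $\zeta_F^*(1-s)$ be the leading Taylor coefficient of $\zeta_F$ at $1-s$. Since $F$ is abelian, \cite[Theorem 1.4.1]{HK} gives
\[\zeta_F^*(1-s)\sim R_s\,|H^2_s(F)|\,/\,|H^1_s(F)_{\mathrm{tors}}|.\]
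\end{itemize}
In our situation $H^1_s(F)$ is torsion-free, because $F$ embeds in $\Q_p$ and $H^0(\Q_p;\F_p(s))=0$.

\begin{Thm}\label{formula}
For each $s$ with $2\leq s\leq n$, let $\phi_{s,1},\dots,\phi_{s,m}$ be a $\Z_p$-basis of $\Hom(K_{2s-1}(\OO_F),\Z_p)$. Then
\[\ord_p\Bigl\langle\,\prod_{s=2}^n\prod_{j=1}^m[\phi_{s,j}],\,[M]\Bigr\rangle=\ord_p\eta+\sum_{s=2}^n\ord_p|H^2_s(F)|=O(k).\]
\end{Thm}

\begin{proof}
The classes $[\phi_{s,j}]$ have odd degree, so a change of basis multiplies their product by its determinant. Hence we may assume that the $\phi_{s,j}$ form a $\Z$-basis of $\Hom(K_{2s-1}(\OO_F),\Z)$. Let $J\in\Z_{(p)}$ be the value of the pairing.

For each of the $m$ complex places $\sigma$ of $F$, let $\reg_{s,\sigma}\colon K_{2s-1}(\OO_F)\to\R$ be the functional defined by $b_s$. The same change of basis rule, together with (K2), gives
\begin{equation}\label{realside}
\Bigl\langle\,\prod_{s,\sigma}[\reg_{s,\sigma}],\,[M]\Bigr\rangle=u\,J\prod_{s=2}^nR_s,\qquad\text{with } u\sim1.
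\end{equation}

By the Milnor--Moore theorem, a primitive real cohomology class of $BGL(\C)^+$ is determined by its values on homotopy groups. Thus $b_s$ is pulled back from the class on the spectrum $K(\C)$ that has the same values. At $\sigma$, the representation $\OO_D$ becomes a sum of $n$ standard representations. Consequently, $[\reg_{s,\sigma}]$ is represented by the form $n\beta_s$ on the factor of $\mathcal X^m$ that is indexed by $\sigma$.

By (K2), $\beta_2\wedge\cdots\wedge\beta_n$ is the volume form of $\mathcal X$ multiplied by a number $\sim\pi^{n-1}/w$. By (\ref{volsu}) and Lemma \ref{volume}, the left side of (\ref{realside}) is therefore
\[\sim\pi^{(n-1)m}\,w^{-m}\vol(M)\sim\eta\prod_{s=2}^n\pi^{(1-2s)m}\,\mathfrak d^{\,s-1/2}\,\zeta_F(s).\]
For a totally imaginary field, the functional equation reads
\[\zeta_F^*(1-s)=\pm\,((s-1)!)^{2m}\,(2\pi)^{(1-2s)m}\,\mathfrak d^{\,s-1/2}\,\zeta_F(s).\]
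Combining these formulas with (K3) yields $J\sim\eta\prod_s|H^2_s(F)|$. The estimate follows from Lemma \ref{volume} and Theorem \ref{smallfields}, (iii).
\end{proof}

\section{A cycle whose degree is prime to $p$}

We keep the notation of Section \ref{volumes}. By (\ref{localatp}), the group $H^1(\Q_p;\Z_p(s))$ is free of rank one, and its reduction modulo $p$ is $H^1(\Q_p;\F_p(s))$. After choosing a generator, we obtain from (K1) a homomorphism $\lambda_s\colon K_{2s-1}(\Z_p)\to\Z_p$. For $\q\in\Sigma$, let
\[\lambda_{s,\q}\colon K_{2s-1}(\OO_F)\longrightarrow\Z_p\]
be its composite with completion at $\q$.

\begin{Lem}\label{continuous}
For $2\leq s\leq n$, there is a class $x_s\in H^{2s-1}_c(G_1;\Z_p)$ such that $[\lambda_{s,\q}]=\iota_\q^*x_s$ in $\bar H^{2s-1}(M;\Z_p)$, for every $\q\in\Sigma$.
\end{Lem}

\begin{proof}
Panin's theorem \cite{panin} (see also \cite[Theorem F]{CMM}) states that
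\[K_i(\Z_p;\Z/p)\cong\lim_j K_i(\Z/p^j;\Z/p).\]
All groups here are finite, so this is an isomorphism of pro-groups. Thus, modulo $p$, the cofibers of the maps $K(\Z_p)\to K(\Z/p^j)$ form a tower of connective spectra with pro-zero homotopy groups. It follows that, for all $t$,
\[\colim_j H^*(K(\Z/p^j);\Z/p^t)\cong H^*(K(\Z_p);\Z/p^t).\]
The group $G_1$ acts on the free $\Z/p^j$-module $\OO/p^j$ through a finite quotient. Hence the left side maps to $H^*_c(G_1;\Z/p^t)$, compatibly as $t$ varies, and we obtain a map
\[H^*(K(\Z_p);\Z_p)\longrightarrow H^*_c(G_1;\Z_p).\]
By construction, its composite with $\iota_\q^*$ is the pullback along the map $\Sigma^\infty M_+\to K(\OO_F)\to K(\Z_p)$ given by completion at $\q$.

By the Hurewicz isomorphism and the universal coefficient theorem, $\lambda_s$ is induced by a class in $H^{2s-1}(K(\Z_p);\Z_p)$. We take $x_s$ to be the image of this class.
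\end{proof}

The two preceding sections can now be played against each other.

\begin{Thm}\label{cycle}
There is a dense subgroup $\Gamma_1$ of $G_1$, isomorphic to a torsion-free cocompact arithmetic lattice in a product of copies of $SL_n(\C)$, and a class $z\in H_d(\Gamma_1;\Z)$, such that $\langle\theta,z\rangle\in\Z_p^\times$.
\end{Thm}

\begin{proof}
Suppose that this fails. Then, for every $k$ and every $\q\in\Sigma$, the class $\iota_\q^*\theta$ is divisible by $p$ in $\bar H^d(M;\Z_p)$. The product $x_2\cdots x_n$ has degree $\sum_{s=2}^n(2s-1)=d$, so it is a $\Z_p$-multiple of $\theta$. By Lemma \ref{continuous},
\begin{equation}\label{divisible}
[\lambda_{2,\q}]\cdots[\lambda_{n,\q}]\in p\,\bar H^d(M;\Z_p)\qquad\text{for all }\q\in\Sigma.
\end{equation}

Let $P_s=\Hom(K_{2s-1}(\OO_F),\Z_p)$, a free module of rank $m$. By (K1) and Theorem \ref{smallfields}, (ii), the functionals $\lambda_{s,\q}$ span a subspace of $P_s/p$ of dimension at least $m-C$. After discarding at most $C$ places for each $s$, we are left with a set $\Sigma'$ of at least $m-(n-1)C$ places such that, for every $s$, the family $\{\lambda_{s,\q}\}_{\q\in\Sigma'}$ is linearly independent modulo $p$. Extend each of these families to a basis of $P_s$.

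The product of the classes of all these basis elements contains the factor (\ref{divisible}) once for each $\q\in\Sigma'$. Its value on $[M]$ is therefore divisible by $p^{|\Sigma'|}$, and Theorem \ref{formula} gives
\[p^k-(n-1)C\leq|\Sigma'|\leq O(k).\]
This is impossible when $k$ is large.
\end{proof}

\section{Continuous homotopy fixed points are retracts\\ of ordinary homotopy fixed points}

For a profinite group $G$, let $\mathcal D(G)$ be the stable $\infty$-category presented by $\mathrm{Spt}_G$. Equivalently, $\mathcal D(G)$ consists of the hypercomplete sheaves of spectra on finite $G$-sets (see \cite[Section 3]{cts} and \cite{CM}). It is symmetric monoidal and is generated by the dualizable objects $\Sigma^\infty(G/U)_+$, with $U$ open. The underlying spectrum of $X$ is $\colim_UX^{hU}$, and this functor detects equivalences and preserves colimits and smash products. The $H\Z$-modules in $\mathcal D(G)$ form the derived category $D(G)$ of discrete $G$-modules.

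Let $\Gamma\subset G$ be a dense subgroup such that $B\Gamma$ is a finite complex. Restriction from $\mathcal D(G)$ to spectra with a $\Gamma$-action has a right adjoint. Let $\Phi$ be the resulting monad on $\mathcal D(G)$. Since $\Gamma$ acts transitively on each $G/U$, we have
\[(\Phi X)^{hU}\simeq X^{h(\Gamma\cap U)},\]
and applying $(-)^{hG}$ to the unit $X\to\Phi X$ gives the comparison map $X^{hG}\to X^{h\Gamma}$.

\begin{Lem}\label{projection}
The natural map $\Phi Y\wedge X\to\Phi(Y\wedge X)$ is an equivalence for all $X$ and $Y$ in $\mathcal D(G)$.
\end{Lem}

\begin{proof}
This is formal when $X$ is dualizable, so it suffices to know that $\Phi$ preserves colimits. The underlying spectrum of $\Phi X$ is $\colim_UX^{h(\Gamma\cap U)}$, and every $B(\Gamma\cap U)$ is a finite complex, which gives the claim.
\end{proof}

Put $I=\Q_p/\Z_p$, and let $T$ be the Moore spectrum of $I$, both with the trivial action. We regard $I=H\Z\wedge T$ as an object of $D(G)$. In the next two lemmas, $G=G_1$, and $\Gamma=\Gamma_1$ and $z$ are as in Theorem \ref{cycle}.

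\begin{Lem}\label{linear}
The unit $I\to\Phi I$ has a retraction in $D(G_1)$.
\end{Lem}

\begin{proof}
Let $\mathrm{tr}\colon H^d_c(G_1;I)=\theta\otimes I\to I$ be the evident isomorphism. For a bounded complex $P$ with $p$-primary cohomology, it induces a map
\[R\Hom_{G_1}(P,I)\longrightarrow R\Hom_\Z\bigl(R\Gamma(G_1;P),I[-d]\bigr).\]
When $P$ is a finite module, $\Ext^i_{G_1}(P,I)=H^i_c(G_1;\Hom(P,I))$, and this map is an equivalence by Poincar\'e duality. Both sides are exact and take filtered colimits of modules to homotopy limits. Hence the map is an equivalence for all such $P$, and
\[\Hom_{D(G_1)}(P,I)\cong\Hom\bigl(H^d(G_1;P),I\bigr).\]

Take $P=\Phi I$, so that $H^d(G_1;P)=H^d(\Gamma_1;I)$. Evaluation on $z$ then defines a map $\Phi I\to I$. Its composite with the unit corresponds to $\langle\theta,z\rangle\cdot\mathrm{tr}$, and so it is multiplication by the $p$-adic unit $\langle\theta,z\rangle$.
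\end{proof}

\begin{Lem}\label{spherical}
If $2p>n^2$, then the unit $T\to\Phi T$ has a retraction in $\mathcal D(G_1)$.
\end{Lem}

\begin{proof}
Let $f\colon W\to T$ be the fiber of the unit. We must show that $f$ is null. By Lemma \ref{linear}, the Postnikov truncation $T\to I$ extends over $\Phi T$. Hence $f$ lifts to the fiber $T'$ of this truncation, and it suffices to prove that $[W,T']=0$.

The $i$th cohomology module of $\Phi\F_p$ is $\colim_UH^i(\Gamma_1\cap U;\F_p)$. It is zero for $i<0$ and for large $i$, and it is $\F_p$ for $i=0$. Thus, the fiber of $\F_p\to\Phi\F_p$ is a bounded complex in cohomological degrees at least $2$. Since $H\F_p\wedge T\simeq\Sigma H\F_p$, Lemma \ref{projection} shows that $H\F_p\wedge W$ is a bounded complex in cohomological degrees at least $1$.

In the category of discrete $\F_p[G_1]$-modules, $\Ext^i(N,\F_p)=0$ for $i>d$. For finite $N$ this holds because $G_1$ has $p$-cohomological dimension $d$, and the general case follows from Baer's criterion. We conclude that
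\begin{equation}\label{vanishing}
[W,\Sigma^jH\F_p]=0\qquad\text{for }j\geq d.
\end{equation}

For $j\geq1$, the group $\pi_jT'$ is the $p$-torsion in the $(j-1)$st stable stem. It is finite, with trivial action, and it vanishes for $j<2p-2$. The hypothesis says that $2p-2\geq d$. Finiteness of the $p$-cohomological dimension implies that $T'$ is the limit of its Postnikov tower in $\mathcal D(G_1)$ \cite[Proposition 2.10]{CM}. By (\ref{vanishing}), the spectrum of maps from $W$ to the $j$th layer of this tower is $(j-d)$-connected. These mapping spectra are all connected, and their connectivity tends to infinity, so $[W,T']=0$.
\end{proof}

It remains to pass from $G_1$ to the other unit groups.

\begin{Thm}\label{main}
Let $G$ be a unit group of degree $n$, with $p>n+1$. Then $G$ has a subgroup $\Gamma$, the fundamental group of a closed aspherical manifold, such that:
\begin{enumerate}
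\item[(i)] the map $H^*_c(G;N)\to H^*(\Gamma;N)$ has a retraction that is natural in the $p$-primary discrete $G$-module $N$; and
\item[(ii)] if $2p>n^2$, then the map $X^{hG}\to X^{h\Gamma}$ has a retraction, as a natural transformation of functors on the $\infty$-category of $p$-primary objects of $\mathcal D(G)$.
\end{enumerate}
Both conclusions also hold with $G^{\abs}$ in place of $\Gamma$.
\end{Thm}

\begin{proof}
We give the argument for (ii). For (i), replace $T$ by $I$, smash products by derived tensor products over $\Z$, and Lemma \ref{spherical} by Lemma \ref{linear}.

Call a pair $\Gamma\subset G$, with $\Gamma$ dense and $B\Gamma$ finite, {\em split} if $T\to\Phi T$ has a retraction. If $X$ is $p$-primary, then $X\simeq\Sigma^{-1}T\wedge X$ naturally, and Lemma \ref{projection} identifies the unit of $X$ with
\[\Sigma^{-1}T\wedge X\longrightarrow\Sigma^{-1}\Phi T\wedge X.\]
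Hence a split pair satisfies (ii).

By Lemma \ref{spherical}, the pair $\Gamma_1\subset G_1$ is split. For $\Gamma_1\times\Z\subset G_1\times\Z_p$, the object $\Phi T$ is inflated from the corresponding object for $G_1$. Indeed, this can be checked on underlying spectra, where it amounts to the equivalence $Y\simeq\colim_jY^{h(p^j\Z)}$ for a $p$-primary spectrum $Y$ with trivial action. That equivalence holds because the transition maps multiply the complementary summand $\Sigma^{-1}Y$ by $p$. So this pair is split as well.

Next, let $\Gamma'\subset G'$ be either of these two pairs, and let $U\subset G'$ be open. The restriction of $\Phi T$ to $U$ is the corresponding object for $\Gamma'\cap U\subset U$, again by inspection of underlying spectra. Thus this pair is split, and $B(\Gamma'\cap U)$ is a finite cover of $M$ or of $M\times S^1$.

By definition, $G$ contains such a group $U$ with index prime to $p$. We set $\Gamma=\Gamma'\cap U$. The composite
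\[S^0\to\Sigma^\infty(G/U)_+\to S^0\]
of the transfer and the projection has degree $[G:U]$, so it becomes an equivalence after smashing with any $p$-primary $X$. Therefore $X^{hG}\to X^{hU}$ has a natural retraction, and we compose it with the retraction of $X^{hU}\to X^{h\Gamma}$.

The last assertion follows from the factorizations (\ref{compare}) and (\ref{comparecoh}).
\end{proof}

\begin{Rk}\label{limits}
By naturality, the retraction in (ii) passes to homotopy limits. If $\{X_\alpha\}$ is any diagram of $p$-primary discrete $G$-spectra, then $\holim_\alpha(X_\alpha)^{hG}$ is a retract of $(\holim_\alpha X_\alpha)^{h\Gamma}$. For a cosimplicial diagram, the first of these spectra is the homotopy fixed point spectrum $Y^{h_\delta G}$ of the delta-discrete $G$-spectrum $Y=\holim_\Delta X^\bullet$ of \cite{delta}. Thus $Y^{h_\delta G}$ is a retract of $Y^{h\Gamma}$, a spectrum that does not depend on the cosimplicial presentation of $Y$.
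\end{Rk}

\section{The $K(n)$-local sphere and a discrete group}

Finally, we take $G=\mathbb{G}_n$, and we let $\Gamma\subset\mathbb{G}_n$ be the subgroup given by Theorem \ref{main}.

\begin{Thm}\label{chromatic}
If $p>n+1$, then the map
\[H^*_c(\mathbb{G}_n;\pi_*E_n)\longrightarrow H^*(\Gamma;\pi_*E_n)\]
is split injective. If also $2p>n^2$, then the unit map $L_{K(n)}S^0\to E_n^{h\Gamma}$ has a retraction. More generally, in this case the map
\[L_{K(n)}Z\longrightarrow\bigl(L_{K(n)}(E_n\wedge Z)\bigr)^{h\Gamma}\]
has a retraction that is natural in the spectrum $Z$.
\end{Thm}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\pi_0E_n$. For the first claim, apply Theorem \ref{main}, (i), to the finite modules $\pi_tE_n/\mathfrak m^j$ and pass to the limit over $j$. All the cohomology groups involved are finite, so there are no $\lim^1$ terms.

For the second claim, we recall the continuous structure on $E_n$ from \cite[Section 6]{cts}. There is a discrete $\mathbb{G}_n$-spectrum $E'$, the colimit of the Devinatz--Hopkins fixed point spectra for the open normal subgroups, and there is a tower $\{M_j\}$ of generalized Moore spectra of type $n$, such that
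\[E_n\simeq\holim_j\,(E'\wedge M_j)\]
equivariantly. By \cite[Theorem 1]{DH} and \cite[Theorem 8.2.1]{joint}, the unit induces an equivalence
\[L_{K(n)}S^0\simeq\holim_j\,(E'\wedge M_j)^{h\mathbb{G}_n}.\]
Each $E'\wedge M_j$ is $p$-primary, so Remark \ref{limits} provides a retraction of $L_{K(n)}S^0\to E_n^{h\Gamma}$.

For general $Z$, apply the exact functor $L_{K(n)}(-\wedge Z)$ to this retraction. This functor commutes with $(-)^{h\Gamma}$, because $B\Gamma$ is a finite complex.
\end{proof}

\end{document}
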